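# Classification of $\mathcal N>8$ Superconformal Quantum Mechanics and Interacting Extensions of the M2-brane Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify superconformal quantum mechanics with more than eight supercharges under two assumptions. The supercharges are at most cubic in the fermions, and the large simple factor of the R-symmetry rotates only the fermions, in its fundamental representation. Every such model is locally a free particle on $\mathbb R^d$, $\mathbb C^d$ or $\mathbb H^d$ with a gauged linear symmetry. On flat configuration space, $OSp(m|2)$ allows spin Calogero interactions, $SU(1,1|m)$ allows only those of type $B_n$, and $OSp(4^*|2m)$ allows no interaction between particles. We find the least number of fermions that an interaction requires. The $OSp(16|2)$ and $SU(1,1|6)$ models obtained from M2-branes are Abelian cases of the classification. We prove that the latter is rigid and give an interacting extension of it with the fewest fermions.

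## 1 Introduction and Overview

### 1.1 Historical background

Beyond eight supercharges, three series of one-dimensional superconformal groups remain: $OSp(m|2)$, $SU(1,1|m)$ and $OSp(4^*|2m)$ [2]. The one-particle $SU(1,1|m)$ mechanics goes back to Ivanov, Krivonos and Leviant [3]. Okazaki [1] obtained $\mathcal N>8$ systems from M2-branes on a torus. The BLG-model reduces to an $OSp(16|2)$ mechanics with one coordinate. The ABJM-model reduces to an $SU(1,1|6)$ mechanics with one coordinate per membrane and no interaction between membranes.

Interacting $OSp(m|2)$ models have been built from matrix models by Copland, Ko and Park [4] and by Krivonos, Lechtenfeld and Sutulin [5, 6]. They use of order $mn^2$ fermions for $n$ particles. Galajinsky and Lechtenfeld [7] studied $SU(1,1|m)$ with $m$ complex fermions per particle, and showed that prepotentials built on root systems give only decoupled models. Recently Krivonos and Sutulin [8] observed that the two-particle model of [6] has the larger symmetry $SU(1,1|m)$, and coupled it to spin variables carrying R-charge.

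To our knowledge these constructions have not been followed by a classification. The closest constraint comes from spinning particles. When the fermions are tangent vectors, more than two supersymmetries with orthogonal R-symmetry force the target space to be flat [9]. The matrix models escape this conclusion because they have additional fermions.

### 1.2 Results and organization

We allow any target space, any number of additional fermions, spin variables and a residual gauge symmetry, and we work at the quantum level.

Section 2 defines the models. In section 3 we prove that they are exactly the gauged free models (Theorem 1). That gauged free models are superconformal is a consequence of Howe's dual pairs [10]; the new statement is the converse. In section 4 we determine the possible interactions on flat configuration space and the sharp bounds on the number of fermions (Theorem 2). Section 5 applies these results to the M2-brane models. It also gives a quantum version of the no-go theorem of [7] that needs no ansatz for the prepotentials. Section 6 states what is left open.

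All statements are local, and algebras are realized by differential operators.

## 2 $\mathcal N>8$ Superconformal Mechanics

We first describe the three series in one notation. We then specify the models to be classified and the gauged free models.

### 2.1 Superconformal algebra

The series correspond to $\mathbb K=\mathbb R,\mathbb C,\mathbb H$. We write $\mathfrak r$ for the simple factor of the R-symmetry that grows with $m$.

| $\mathbb K$ | supergroup | $\mathcal N$ | $\mathfrak r$ | $\mathcal N>8$ for |
|---|---|---|---|---|
| $\mathbb R$ | $OSp(m\vert2)$ | $m$ | $\mathfrak{so}(m)$ | $m\ge9$ |
| $\mathbb C$ | $SU(1,1\vert m)$ | $2m$ | $\mathfrak{su}(m)$ | $m\ge5$ |
| $\mathbb H$ | $OSp(4^*\vert2m)$ | $4m$ | $\mathfrak{usp}(2m)$ | $m\ge3$ |

Let $X=\mathbb K^d$, with scalars acting on the right, real inner product $\langle\,,\rangle$ and real orthonormal basis $e_a$. Let $\mathfrak u(X)$ be the $\mathbb K$-linear skew maps. Repeated indices $a,b,i,j$ are summed.

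The fermions are Hermitian operators $\psi_A(f)$, $A=1,\dots,m$, real-linear in $f\in X$, with
$$\{\psi_A(f),\psi_B(f')\}=\delta_{AB}\langle f,f'\rangle .$$
There are $\mathcal Nd$ of them. They act faithfully on a graded Clifford module $\mathcal S$.

For $u,v\in\mathbb K^m$ put $\psi_u(f)=\sum_A\psi_A(fu_A)$ and $(u,v)=\sum_Au_A\bar v_A$. For $\xi\in\mathfrak u(X)$ put
$$T(\xi)=\sum_AT_A(\xi),\qquad T_A(\xi)=\tfrac12\psi_A(\xi e_a)\psi_A(e_a).$$
Then
$$\{\psi_u(f),\psi_v(f')\}=\langle f(u,v),f'\rangle,\qquad [T(\xi),\psi_u(f)]=\psi_u(\xi f).\tag{2.1}$$

A free particle $z\in X$ has the generators
$$Q_u=-i\psi_u(e_a)\partial_a,\qquad S_u=\psi_u(z),\qquad H=-\tfrac12\partial_a\partial_a,\qquad K=\tfrac12|z|^2.\tag{2.2}$$
The $Q_u$ and $S_u$ span the odd quadratic operators invariant under the unitary group of $X$. They generate the superalgebra in the table [10]. We shall use the relations
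$$Q_u^2=|u|^2H,\qquad [K,Q_u]=iS_u,\qquad S_u^2=|u|^2K,\tag{2.3}$$
$$\{Q_u,S_v\}=J_{uv}:=-i\psi_u(e_a)\psi_v(e_a)\qquad\text{when }(u,v)=0.\tag{2.4}$$
The $J_{uv}$ span $\mathfrak r$ and rotate the index $A$.

### 2.2 The models

Consider wavefunctions on a manifold $M$, with coordinates $q^i$, taking values in $\mathcal S\otimes W$. The finite-dimensional Hilbert space $W$ describes spin variables, or fermions neutral under $\mathfrak r$. We assume the following.

**(A1)** Each $Q_u$ is Hermitian for some smooth measure on $M$. It is a sum of a term $\psi\,\partial/\partial q$, a term cubic in $\psi$, and a term linear in $\psi$. The coefficients are arbitrary functions of $q$, scalar in the first two terms and $\mathrm{End}\,W$-valued in the third. The generator $K$ is a function on $M$. The kinetic term of $H$ is $-\frac12g^{ij}\partial_i\partial_j$ with $g$ positive definite.

**(A2)** The subalgebra $\mathfrak r$ is generated by the bilinears $J_{uv}$, which rotate the $Q_u$. Nothing is assumed about the remaining $U(1)$ or $SU(2)$ factor of the R-symmetry.

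**(A3)** There may be a residual gauge algebra $\mathfrak k\subset\mathfrak u(X)$, with a unitary representation $\tau$ on $W$. The operators $\hat\kappa=T(\kappa)+\tau(\kappa)$ commute with $Q_u$ and annihilate physical states. The superconformal algebra holds on physical states. Relations (2.3) and (2.4) hold identically, except that the first may close on a gauge transformation:
$$Q_u^2=|u|^2H-\tfrac12\psi_u(e_a)\psi_u(e_b)\,\hat\kappa_{ab},\qquad \kappa_{ab}(q)=-\kappa_{ba}(q)\in\mathfrak k .\tag{2.5}$$

We take $m\ge3$. If $m=4$ and $\mathbb K=\mathbb R$ or $\mathbb C$, we also require $Q_u$ to be covariant under $O(4)$ or $U(4)$ acting on the fermions. This proviso does not arise for $\mathcal N>8$.

The class contains the reduced models of [1] and the quantum versions of the models of [3, 4, 6, 7] in this range of $m$.

### 2.3 Gauged free mechanics

Let $\mathfrak g\subset\mathfrak u(X)$ be a Lie algebra with a unitary representation $\tau$ on $W$, and put $\hat\xi=T(\xi)+\tau(\xi)$. A character $\tau$ is a Fayet-Iliopoulos term. The *gauged free model* $(X,\mathfrak g,W)$ consists of the generators (2.2) acting on solutions of the Gauss law
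$$\partial_{\xi z}\Psi(z)=\hat\xi\,\Psi(z),\qquad\xi\in\mathfrak g .\tag{2.6}$$

Work where the orbits have constant dimension, and choose a gauge slice $M$, so that $X=T_zM\oplus\mathfrak gz$. Restriction to $M$ identifies local solutions of (2.6) with functions on $M$ annihilated by the stabilizers. The inverse map is $\Psi(e^\xi z)=e^{\hat\xi}\Psi(z)$.

Write $f\in X$ as $\rho(f)+a(f)z$, with $\rho(f)\in T_zM$ and $a(f)\in\mathfrak g$. On the slice the derivative $\partial_f$ then acts as
$$\partial_{\rho(f)}+\widehat{a(f)}.\tag{2.7}$$

## 3 Gauged Superconformal Mechanics

We now derive the form of the supercharges from R-symmetry, extract the conditions for closure, and integrate them.

### 3.1 Supercharges

By (A2), the linear and cubic terms of $Q_u$ are $\mathfrak r$-invariant tensors with two and four fundamental indices. By the first fundamental theorem of invariant theory, such tensors are products of pairings or contain an $\epsilon$-tensor. For $m\ge3$ the second possibility occurs only at $m=4$, where we have excluded it.

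The linear terms are therefore combinations of $\psi_u(f)$, and the cubic terms are combinations of $\psi_u(f)T(\xi)$. Hence
$$Q_u=-i\psi_u(e_a)\mathcal D_a,\qquad \mathcal D_a=\rho_a^i\partial_i+T(\omega_a)+w_a,\tag{3.1}$$
where $w_a(q)\in\mathrm{End}\,W$.

For an $X$-valued function $f=f_ae_a$ we write $\mathcal D_f=f_a\mathcal D_a$ and $\rho(f)=f_a\rho_a$. We also let $\mathcal D_a$ act on such functions as $\rho_a^i\partial_i+\omega_a$, so that $[\mathcal D_a,\psi_u(f)]=\psi_u(\mathcal D_af)$. Hermiticity of $Q_u$ says that $\rho_a$ is real, $\omega_a\in\mathfrak u(X)$, and
$$w_a+w_a^\dagger=\operatorname{div}\rho_a+\langle\mathcal D_be_b,e_a\rangle .\tag{3.2}$$

### 3.2 Closure of the algebra

Define
$$\Delta=\mathcal D_a\mathcal D_a-\mathcal D_{\mathcal D_ae_a},\qquad \mathcal R_{ab}=[\mathcal D_a,\mathcal D_b]-\mathcal D_{\mathcal D_ae_b-\mathcal D_be_a}.$$
For $|u|=1$ we have $\{\psi_u(e_a),\psi_u(e_b)\}=\delta_{ab}$. Since $\omega_a$ is skew,
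$$Q_u^2=-\psi_u(e_a)\psi_u(e_b)\big(\mathcal D_a\mathcal D_b-\mathcal D_{\mathcal D_ae_b}\big)=-\tfrac12\Delta-\tfrac12\psi_u(e_a)\psi_u(e_b)\mathcal R_{ab}.\tag{3.3}$$

Write $\mathcal R_{ab}-\hat\kappa_{ab}=v_{ab}+T(\xi_{ab})+w_{ab}$, with $v_{ab}$ a vector field and $w_{ab}\in\mathrm{End}\,W$. Compare (2.5) and (3.3) for the first two basis vectors of $\mathbb K^m$. The operators $H$ and $\Delta$ cancel, leaving
$$\big(\psi_1(e_a)\psi_1(e_b)-\psi_2(e_a)\psi_2(e_b)\big)\big(v_{ab}+T(\xi_{ab})+w_{ab}\big)=0.\tag{3.4}$$

Antisymmetrized monomials in the fermions are linearly independent. The derivative terms in (3.4) therefore give $v_{ab}=0$. The only term containing two $\psi_1$ and two $\psi_3$ is $\psi_1(e_a)\psi_1(e_b)T_3(\xi_{ab})$, so $\xi_{ab}=0$. This is the step that requires $m\ge3$. What remains gives $w_{ab}=0$. Thus
$$\mathcal R_{ab}=\hat\kappa_{ab},\qquad H=-\tfrac12\Delta,\qquad g^{ij}=\rho_a^i\rho_a^j .\tag{3.5}$$
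In particular $\rho:X\to T_qM$ is onto.

Gauge invariance reads $\psi_u(e_a)\big([\hat\kappa,\mathcal D_a]-\mathcal D_{\kappa e_a}\big)=0$. The same comparison of monomials gives
$$[\hat\kappa,\mathcal D_a]=\mathcal D_{\kappa e_a}.\tag{3.6}$$

Next, $[K,Q_u]=iS_u$ gives $S_u=\psi_u(x)$ with $x=\rho_a(K)e_a$. For $(u,v)=0$ we find
$$\{Q_u,S_v\}=-i\psi_u(e_a)\psi_v(\mathcal D_ax).$$
Relations (2.3) and (2.4), together with the gauge invariance of $S_u$, now give
$$\mathcal D_fx=f,\qquad K=\tfrac12|x|^2,\qquad \kappa x=0\quad(\kappa\in\mathfrak k).\tag{3.7}$$

### 3.3 Recovering the gauge algebra

Let $\mathcal A$ be the span of the $\mathcal D_a$ and the $\hat\kappa$ over functions on $M$. By (3.5) and (3.6) it is closed under commutators. It is a transitive Lie algebroid, and the next step is the standard local trivialization of such an algebroid [11].

The elements of $\mathcal A$ without derivatives form an ideal. Their values at $q$ form the Lie algebra
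$$\mathfrak g_q=\{\mathcal D_f:\rho(f)=0\}\oplus\mathfrak k .$$
By (3.7) this sum is direct, $\mathfrak k$ is the stabilizer of $x(q)$, and
$$\mathfrak g_q\,x(q)=\ker\rho .\tag{3.8}$$
So $\mathfrak g_q$ has constant dimension. It acts faithfully on $X$, because an element acting trivially fixes $x$ and hence lies in $\mathfrak k\subset\mathfrak u(X)$.

Since $\rho$ is onto, we can choose elements $\nabla_i=\partial_i+A_i$ of $\mathcal A$. The connection $\nabla$ preserves the bundle $\mathfrak g_q$, and its curvature $F_{ij}=[\nabla_i,\nabla_j]$ takes values in that bundle.

Pass to frames of $X$ and $W$ that are parallel along the rays from $q=0$. The form (3.1) is unchanged by this. In the new frames $\mathfrak g_q$ is a constant algebra $\mathfrak g\subset\mathfrak u(X)$, with a constant representation $\tau$ on $W$. The radial gauge formula gives
$$A_i(q)=\int_0^1t\,q^jF_{ji}(tq)\,dt\in\mathfrak g .$$
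Every $\mathcal D_f$ is therefore of the form
$$\mathcal D_f=\partial_{\rho(f)}+\widehat{a(f)},\qquad a(f)\in\mathfrak g .\tag{3.9}$$

The first equation of (3.7) becomes
$$f=dx(\rho(f))+a(f)\,x .\tag{3.10}$$
Thus $X=dx(T_qM)+\mathfrak gx$. By (3.8) the dimensions add up to $\dim X$, so the sum is direct. Hence $q\mapsto x(q)$ embeds $M$ locally as a gauge slice in $X$.

By (3.10), the operator (3.9) is precisely (2.7). So $Q_u$ and $S_u=\psi_u(x)$ are the free generators (2.2) written on the slice, and they generate the whole algebra. By (3.5) and (3.8), $\rho$ maps $(\mathfrak gx)^\perp$ isometrically onto $T_qM$. Thus $g$ is the quotient metric.

It remains to check that $\tau$ is unitary. By (3.2), its Hermitian part is a real scalar $\chi(\xi)$, and $\chi$ vanishes on commutators. As $\mathfrak g\subset\mathfrak u(X)$ is reductive, it suffices to consider a central $\xi$.

Take $f=\xi x$. Then $\rho(f)=0$, and $\mathcal D_f-\hat\xi$ belongs to the stabilizer of $x$, which is anti-Hermitian. Also $\mathcal D_bf=\xi e_b$. Contracting (3.2) with $f_a$ and using $\rho(f)=0$, we obtain
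$$2\chi(\xi)=-\langle e_b,\mathcal D_bf\rangle=-\langle e_b,\xi e_b\rangle=0 .$$

### 3.4 The converse, and spin variables with R-charge

Start from $(X,\mathfrak g,W)$ and a point $z_0$ whose orbit has maximal dimension. Let $\mathfrak k$ be its stabilizer, and take $M$ open in $(\mathfrak gz_0)^\perp$. Maximality forces $\mathfrak k$ to fix $M$ pointwise.

Choose $a(f)$ in a $\mathfrak k$-invariant complement of $\mathfrak k$, and define $\mathcal D_f$ by (2.7). Then (3.6) and (3.7) hold with $x=z$. By (3.7), $\mathcal R_{ab}$ annihilates $x$. An operator $\partial_v+\hat\xi$ does so only if $v=0$ and $\xi\in\mathfrak k$, which proves (2.5).

Finally, take the measure induced from $X$, which includes the orbit volume. Condition (3.2) then says that the constant vector field $e_a$ has zero divergence. Hence (A1)–(A3) hold.

Part of the argument survives if $\mathfrak r$ also acts on $W$, as in [8]. In that case $Q_u$ is (3.1) with $w_a=0$, plus a general term linear in the fermions.

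The extra term contributes to $Q_u^2$ only derivative terms without fermions and non-derivative terms with at most two fermions. It contributes no fermions to $\{Q_u,S_v\}$. The deductions $v_{ab}=0$ and $\xi_{ab}=0$ are therefore unaffected, as are (3.7) and the part of (3.6) acting on $X$. The construction of $\mathfrak g$ and of the slice goes through with $W$ omitted.

We have proved the following.

**Theorem 1.** *The models satisfying (A1)–(A3) are locally exactly the gauged free models $(\mathbb K^d,\mathfrak g,W)$. In particular, the target space is a Riemannian quotient of flat space. If $\mathfrak r$ is also allowed to act on $W$, the metric, the derivative terms and the cubic terms of the supercharges are still those of a gauged free model.*

The theorem fails at $m=2$. There, Riemannian, Kähler and hyperkähler cones carry the three algebras with tangent fermions only [12]. The hyperkähler case has $\mathcal N=8$, so the threshold $\mathcal N>8$ cannot be lowered for all three series at once.

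## 4 Multi-particle Models

We now assume (A1)–(A3) with $M$ flat, so that the model describes particles on a line. The representation $X$ turns out to be polar.

Polar representations of compact groups are classified in [13], and the complex case is treated in [14]. We derive directly the properties that we need, since $\mathfrak g$ is not known in advance to generate a closed group. We write $G$ for the connected group that it generates.

### 4.1 Roots

Fix a point $x_0$ of the slice and put $\mathfrak a=(\mathfrak gx_0)^\perp$.

O'Neill's formula [15] says that a Riemannian quotient of flat space has sectional curvature $\frac34|[v,v']^{\rm vert}|^2$, for horizontal orthonormal fields $v,v'$. When this vanishes, the horizontal distribution is integrable with totally geodesic leaves. The leaf through $x_0$ is then open in $\mathfrak a$. Hence $M$ is flat exactly when
$$\langle\xi y,y'\rangle=0\qquad(\xi\in\mathfrak g;\ y,y'\in\mathfrak a).\tag{4.1}$$
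We take the slice inside $\mathfrak a$, with $y$ as the particle coordinates.

Applying (4.1) to $[\xi,\eta]$ gives $\langle\xi y,\eta y'\rangle=\langle\xi y',\eta y\rangle$. It follows that $B_y:\xi x_0\mapsto\xi y$ are well-defined, symmetric, commuting operators on $\mathfrak a^\perp$. They are linear in $y$, and $B_{x_0}=1$. Diagonalizing them gives
$$X=\mathfrak a\oplus\bigoplus_\alpha E_\alpha,\qquad \mathfrak gy=\bigoplus_{\alpha(y)\neq0}E_\alpha .\tag{4.2}$$
Here the $\alpha\in\mathfrak a$ are pairwise non-proportional unit vectors, $\alpha(y)=\langle\alpha,y\rangle$, and $B_y=\alpha(y)/\alpha(x_0)$ on $E_\alpha$. Put $\mu_\alpha=\dim E_\alpha\ge1$. For each $e\in E_\alpha$ there is a $\xi\in\mathfrak g$ with $\xi y=\alpha(y)e$ for all $y\in\mathfrak a$.

Let $\mathfrak g_\alpha$ be the subalgebra that fixes the mirror $\alpha^\perp\subset\mathfrak a$ pointwise. It preserves $V_\alpha=\mathbb R\alpha\oplus E_\alpha$, which is the orthogonal complement of $\alpha^\perp+\mathfrak g\alpha^\perp$. Moreover $\mathfrak g_\alpha\alpha=E_\alpha$.

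The orbit of $\alpha$ is thus open in the unit sphere of $V_\alpha$. An open orbit of a group of isometries is also closed, so it is the whole sphere. Hence some element of $G$ acts on $\mathfrak a$ as the reflection in $\alpha$, and this element permutes the $E_\beta$. The $\alpha^\perp$ are therefore the mirrors of a finite reflection group $\mathcal W$, and $\mu_\alpha$ is $\mathcal W$-invariant.

### 4.2 Hamiltonian

Take an orthonormal basis $e_{\alpha s}$ of $E_\alpha$. Choose $\xi_{\alpha s}\in\mathfrak g_\alpha$, orthogonal to $\mathfrak k$ for the trace form, with $\xi_{\alpha s}y=\alpha(y)e_{\alpha s}$. Then $\mathcal D_{e_{\alpha s}}=\hat\xi_{\alpha s}/\alpha(y)$.

We also have $\sum_s\xi_{\alpha s}e_{\alpha s}=-\mu_\alpha\alpha$. Indeed, the component of this sum along $e_{\alpha t}$ is the trace of $\mathrm{ad}\,\xi_{\alpha t}$ on $\mathfrak g_\alpha$, which is zero. Hence
$$\Delta=\partial_y^2+\sum_\alpha\Big(\frac{\mu_\alpha}{\alpha(y)}\,\partial_\alpha+\frac{\sum_s\hat\xi_{\alpha s}^2}{\alpha(y)^2}\Big).$$

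Now absorb the factor $\prod_\alpha|\alpha(y)|^{\mu_\alpha/2}$ into the wavefunction. The cross terms
$$\sum_{\alpha\ne\beta}\frac{\mu_\alpha\mu_\beta\langle\alpha,\beta\rangle}{\alpha(y)\beta(y)}$$
vanish. Multiplied by $\prod_\alpha\alpha(y)$, they give an anti-invariant polynomial of degree less than the number of mirrors, and such a polynomial is zero. With $L_\alpha^2=-\sum_s\hat\xi_{\alpha s}^2$ we obtain the spin Calogero Hamiltonian familiar from radial reduction [16]:
$$H=\frac12p^2+\sum_\alpha\frac{L_\alpha^2+\frac14\mu_\alpha(\mu_\alpha-2)}{2\,\alpha(y)^2}.\tag{4.3}$$

### 4.3 Irreducible blocks

Split $\mathfrak a=\mathfrak a_0\oplus\mathfrak a_1\oplus\cdots$ into the part fixed by $\mathcal W$ and the irreducible components. Put $X_k=\mathfrak a_k\oplus\bigoplus_{\alpha\in\mathfrak a_k}E_\alpha$. The space $X_0=\mathfrak a_0$ is fixed by $G$.

Each $X_k$ is $\mathfrak g$-invariant. To see this for $k\ge1$, let $\mathfrak h$ be the subalgebra fixing all $\mathfrak a_l$ with $l\ne k$, and let $\mathfrak h'$ be the subalgebra fixing $\mathfrak a_k$. By (4.2), $\mathfrak g=\mathfrak h+\mathfrak h'$. The Poincaré–Birkhoff–Witt theorem gives $U(\mathfrak g)\mathfrak a_k=U(\mathfrak h)\mathfrak a_k$, which is orthogonal to every other $\mathfrak a_l$. The modules $U(\mathfrak g)\mathfrak a_k$ are thus mutually orthogonal. Each contains $X_k$, so each equals $X_k$.

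Let $\pi$ be a symmetric operator commuting with $\mathfrak g$. Then $\pi y\perp\mathfrak gy$, so $\pi$ preserves $\mathfrak a$ and commutes there with $\mathcal W$. It is therefore scalar on each $\mathfrak a_k$ with $k\ge1$, and hence on $X_k$. It follows that these $X_k$ are irreducible, non-trivial and mutually inequivalent. In particular, every $X_k$ is a $\mathbb K$-subspace.

The generators (2.2) are consequently sums of mutually (anti)commuting generators, one set for each $X_k$. The $k$-th set involves only the coordinates in $\mathfrak a_k$. The part $X_0$ describes free particles, and we call each other $X_k$ a *block*.

An irreducible reflection group of rank $n$ has $nh/2$ mirrors, where its Coxeter number satisfies $h\ge n+1$. So a block with $n$ coordinates has
$$\dim_{\mathbb R}X=n+\sum_\alpha\mu_\alpha\ \ge\ \tfrac12n(n+3).\tag{4.4}$$
For $\mathbb K=\mathbb R$ equality is attained by $\mathfrak{so}(n+1)$ acting on traceless symmetric matrices. This is the relative motion in the model of [6], which is therefore minimal.

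### 4.4 $SU(1,1|m)$ mechanics

Let $I$ be a complex structure commuting with $\mathfrak g$, and suppose that $X_0=0$.

For $y\in\alpha^\perp$, the vector $Iy$ is fixed by $\mathfrak g_\alpha$. It is therefore orthogonal to $\mathfrak g_\alpha V_\alpha=V_\alpha$. Also $I\alpha\perp\alpha$. Since the roots span $\mathfrak a$, we conclude that $I\mathfrak a\perp\mathfrak a$ and
$$Iy=\sum_\alpha\alpha(y)v_\alpha\quad(v_\alpha\in E_\alpha),\qquad |y|^2=\sum_\alpha\alpha(y)^2|v_\alpha|^2 .\tag{4.5}$$

We claim that some root satisfies $I\alpha\in E_\alpha$, or equivalently $|v_\alpha|=1$. We use induction on $n=\dim\mathfrak a$. For $n=1$ the claim follows from (4.5).

For $n>1$, take a highest weight vector $z$ of an irreducible summand of $X$. Its weight $\lambda$ is non-zero. Maximize $\langle gz,x_0\rangle$ over $g$ in the closure of $G$. At the maximum $gz\perp\mathfrak gx_0$, so after conjugation we may assume $z\in\mathfrak a$. If $\mathfrak n_-$ denotes the span of the lowering operators, then
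$$\mathfrak gz=\mathbb R\,Iz\oplus\mathfrak n_-z .\tag{4.6}$$

The space $\mathfrak gz+\mathbb Rz$ is thus complex. So is its orthogonal complement
$$X'=(\mathfrak a\cap z^\perp)\oplus\bigoplus_{\alpha(z)=0}E_\alpha .$$
The stabilizer of $z$ acts on $X'$ and satisfies (4.1) there. Its roots are those orthogonal to $z$, with the same $E_\alpha$. Its fixed vectors in $X'$ form a complex subspace of $\mathfrak a$, which is zero because $I\mathfrak a\perp\mathfrak a$. The induction hypothesis applies to $X'$, and the claim follows.

Now let $X$ be a block, and consider the mirrors with $|v_\alpha|=1$. They form a non-empty $\mathcal W$-invariant set, because $G$ commutes with $I$. Setting $y=\alpha$ in (4.5) shows that the corresponding roots are mutually orthogonal. By irreducibility they form an orthonormal basis of $\mathfrak a$.

So $\mathcal W$ consists of signed permutations of this basis, and it contains all sign changes. Its image in $S_n$ is transitive and generated by transpositions, hence is all of $S_n$. Therefore $\mathcal W$ is of type $B_n$. It has $n^2$ mirrors, and
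$$d=\tfrac12\dim_{\mathbb R}X\ge\tfrac12n(n+1).\tag{4.7}$$
Section 5.2 shows that equality is attained.

### 4.5 $OSp(4^*|2m)$ mechanics

Let $X$ be a block with two anticommuting complex structures $I$ and $I'$, both commuting with $\mathfrak g$. Take a highest weight vector $z\in\mathfrak a$ for $I$, as above.

Equation (4.5) for $I'$ gives $I'z\in\mathfrak gz$. The vector $I'z$ has weight $-\lambda$. By (4.6), $2\lambda$ must then be a root of $\mathfrak g$.

The only roots that are twice a weight are the long roots of $\mathfrak{usp}(2r)$, $r\ge1$. Hence $X$ is the defining representation $\mathbb H^r$ of such an ideal, and the rest of $\mathfrak g$ acts trivially. This group is transitive on spheres, so $n=1$.

We can summarize the section as follows.

**Theorem 2.** *A model satisfying (A1)–(A3) with flat configuration space has the Hamiltonian (4.3). It is a sum of free particles and blocks. A block with $n$ coordinates obeys the following restrictions, and both bounds are attained for every $n$.*

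| supergroup | reflection group | number of real fermions |
|---|---|---|
| $OSp(m\vert2)$ | irreducible of rank $n$ | at least $\frac12\mathcal N n(n+3)$ |
| $SU(1,1\vert m)$ | $B_n$ only | at least $\frac12\mathcal N n(n+1)$ |
| $OSp(4^*\vert2m)$ | $n=1$ only | no block with $n\ge2$ exists |

In particular, $SU(1,1|m)$ admits no Calogero interaction of type $A$ among three or more particles. The symmetry enhancement found in [8] comes from a complex structure on the relative motion, and such a structure exists only for two particles.

## 5 SCQM from M2-branes

We finally locate the models of [1] in the classification and determine how interactions can be added to them.

### 5.1 Rigidity of the reduced models

Take $X=\mathbb R^2$, $\mathfrak g=\mathfrak{so}(2)$, $m=16$ and a character $\tau$. Then (4.3) reads
$$H=\frac12p^2+\frac{\big(c+i\sum_A\psi_A(e_1)\psi_A(e_2)\big)^2-\frac14}{2y^2}.$$
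This is the $OSp(16|2)$ model of the BLG reduction, with $c=kC_1(E)$ and with the ordering constant fixed.

Likewise, $X=\mathbb C^n$, $\mathfrak g=\mathfrak u(1)^n$ and $m=6$ give the $SU(1,1|6)$ model of the ABJM reduction:
$$H=\sum_{r=1}^n\Big[\frac12p_r^2+\frac{(c_r+F_r)^2-\frac14}{2y_r^2}\Big].\tag{5.1}$$
Here $c_r=kC_1(E_r)$, and $F_r$ is the symmetrically ordered number of fermions on the $r$-th membrane.

Now consider any $SU(1,1|m)$ model in our class with the same field content and kinetic terms. It has $n$ flat coordinates and $mn$ complex fermions $\chi^r_A$, and its complex supercharges begin with $\sum_r\chi_A^rp_r$.

In this situation $d=n$ and $I\mathfrak a\perp\mathfrak a$. The complex subspace $X_0\subset\mathfrak a$ therefore vanishes. By (4.7), the ranks $n_k$ of the blocks obey
$$\sum_kn_k=n=d\ge\sum_k\tfrac12n_k(n_k+1).$$
So every block is $\mathbb C$. The orbits have dimension $n$, which forces $\mathfrak g=\mathfrak u(1)^n$, and $W$ splits into characters.

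We conclude that **the model is a direct sum of copies of (5.1), and the constants $c_r$ are its only parameters.** No prepotential or root-system ansatz has been used, and matrix-valued potentials were allowed.

Flatness is needed here. The algebra $\mathfrak u(r)$ acting on complex $r\times r$ matrices by left multiplication also gives $\dim M=d=r^2$. It violates (4.1) for $r\ge2$, so it gives curved models with the same number of fermions per boson.

### 5.2 Interacting $SU(1,1|6)$ mechanics

Let $X$ be the complex symmetric $n\times n$ matrices, with $|Z|^2=\mathrm{tr}\,Z\bar Z$. Let $\xi\in\mathfrak u(n)$ act by $\xi Z+Z\xi^T$, and take $\tau(\xi)=2c\,\mathrm{tr}\,\xi$.

The real diagonal matrices satisfy (4.1). The roots are $y_r$ and $(y_r\mp y_s)/\sqrt2$, each of multiplicity one. In terms of matrix units, the corresponding generators are
$$\xi_r=\tfrac i2E_{rr},\qquad \xi^-_{rs}=\tfrac12(E_{sr}-E_{rs}),\qquad \xi^+_{rs}=\tfrac i2(E_{rs}+E_{sr}).$$
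With $L=-iT(\xi)$ for each of them, (4.3) becomes
$$H=\sum_r\Big[\frac12p_r^2+\frac{(c+L_r)^2-\frac14}{2y_r^2}\Big]+\sum_{r<s}\Big[\frac{(L^-_{rs})^2-\frac14}{(y_r-y_s)^2}+\frac{(L^+_{rs})^2-\frac14}{(y_r+y_s)^2}\Big].\tag{5.2}$$

This model has $SU(1,1|m)$ symmetry and no residual gauge algebra. It has $d=n(n+1)/2$, so it attains (4.7). At the classical level, setting the off-diagonal fermions to zero returns (5.1) with all $c_r=c$.

Thus $3n(n+1)$ complex fermions are necessary and sufficient to couple $n$ particles into one block with the $SU(1,1|6)$ symmetry of the ABJM reduction. The decoupled model has $6n$.

## 6 Conclusion and Discussion

Under (A1)–(A3), every $\mathcal N>8$ superconformal mechanics is a gauged free system. On flat configuration space this determines which interactions can occur and how many fermions they need.

Several cases lie outside the classification:

- supercharges of higher degree in the fermions, such as those of the spinless Calogero model in [5];
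- fermions in other representations of $\mathfrak r$;
- models in which $\mathfrak r$ moves the bosons, including the unreduced gauged systems of [1];
- the term linear in the fermions when the spin variables carry R-charge.

We have not studied boundary conditions at the singular orbits. We also do not claim that (5.2) follows from the ABJM action. Our results show that an interacting $SU(1,1|6)$ description of wrapped membranes within this class must have either a curved moduli space or more fermions than the diagonal ones.

## References

1. T. Okazaki, *Superconformal Quantum Mechanics from M2-branes*, arXiv:1503.03906; *Membrane Quantum Mechanics*, arXiv:1410.8180.
2. W. Nahm, Nucl. Phys. B135 (1978) 149; L. Frappat, A. Sciarrino and P. Sorba, *Dictionary on Lie Superalgebras*, hep-th/9607161.
3. E. Ivanov, S. Krivonos and V. Leviant, J. Phys. A22 (1989) 4201.
4. N. B. Copland, S. M. Ko and J.-H. Park, JHEP 07 (2012) 076, arXiv:1205.3869.
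5. S. Krivonos, O. Lechtenfeld and A. Sutulin, *$\mathcal N$-extended supersymmetric Calogero models*, arXiv:1804.10825.
6. S. Krivonos, O. Lechtenfeld and A. Sutulin, *Supersymmetric many-body Euler-Calogero-Moser model*, arXiv:1812.03530.
7. A. Galajinsky and O. Lechtenfeld, *Superconformal $SU(1,1|n)$ mechanics*, arXiv:1606.05230.
8. S. Krivonos and A. Sutulin, *Superconformal mechanics from $\mathcal N$-extended Euler-Calogero-Moser and Calogero models*, arXiv:2607.11468.
9. P. Howe, S. Penati, M. Pernici and P. Townsend, Phys. Lett. B215 (1988) 555; N. Marcus, *Kähler spinning particles*, hep-th/9409175.
10. R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989) 539.
11. K. Mackenzie, *Lie Groupoids and Lie Algebroids in Differential Geometry*, Cambridge University Press, 1987.
12. A. Singleton, *Superconformal quantum mechanics and the exterior algebra*, arXiv:1403.4933.
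13. J. Dadok, Trans. Amer. Math. Soc. 288 (1985) 125; R. Palais and C.-L. Terng, Trans. Amer. Math. Soc. 300 (1987) 771.
14. F. Podestà and G. Thorbergsson, J. Differential Geom. 53 (1999) 131.
15. B. O'Neill, Michigan Math. J. 13 (1966) 459.
16. M. Olshanetsky and A. Perelomov, Phys. Rep. 94 (1983) 313.
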